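\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ncrt}{\mathcal{C}_{2 \times 2}^0}
\newcommand{\transpose}{\mathsf{T}}

\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\imag}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Ignat-Moser lower bound in Aviles-Giga type models:
a short proof via stress functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ignat and Moser have shown that the energy of a transition layer of almost
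divergence free vector fields in the plane is bounded below by the least
weighted mass of an $\R^2$-valued $1$-current with prescribed boundary. We give
a short and elementary proof of their theorem. To each vector field we assign a
current by an explicit formula, and we compare its mass with the energy by
Young's inequality. Neither calibrations nor duality are needed.

The argument also shows that the divergences need only tend to $0$ in $L^2$,
with no condition on the rate.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $W \colon \R^2 \to [0, \infty)$ be locally H\"older continuous, with
\begin{equation} \label{eq:growth}
c_1|y|^{2\bar{p}} - 1 \le W(y) \le c_2(|y|^{2\bar{p}} + 1), \quad y \in \R^2,
\end{equation}
for some $c_1, c_2, \bar{p} > 0$. Writing $B_r$ for the open disc of radius $r$
about the origin, we consider the energy
\[
E_\epsilon(u) = \int_{B_1} \left(\frac{\epsilon}{2} |Du|^2
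+ \frac{1}{2\epsilon} W(u)\right) dx, \quad u \in W^{1, 2}(B_1; \R^2).
\]
We ask how much energy an almost divergence free vector field needs, as
$\epsilon \searrow 0$, to pass from one state $a^- \in \R^2$ to another state
$a^+ \in \R^2$. As in \cite{Ignat-Moser}, the coordinates are chosen such that
$a_1^- = a_1^+$ and $a_2^- < a_2^+$, and the limiting configuration is
\[
u_0(x) = \begin{cases}
a^+ & \text{if $x_1 > 0$}, \\
a^- & \text{if $x_1 < 0$}.
\end{cases}
\]
A family $(u_\epsilon)_{\epsilon > 0}$ in $W^{1, 2}(B_1; \R^2)$ belongs to the
class $\mathcal{U}(a^-, a^+)$ if $u_\epsilon \to u_0$ in $L^1(B_1; \R^2)$ and
\begin{equation} \label{eq:rate}
\epsilon^{-\tau} \|\div u_\epsilon\|_{L^s(B_1)} \to 0
\quad \text{for some $\tau > 0$ and $s > 2$}.
\end{equation}
The cost of the transition per unit length is then
\[
\mathcal{E}(a^-, a^+) = \frac{1}{2} \inf\left\{\liminf_{\epsilon \searrow 0}
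E_\epsilon(u_\epsilon) \colon
(u_\epsilon)_{\epsilon > 0} \in \mathcal{U}(a^-, a^+)\right\}.
\]

\subsection{Main results}

We recall the terminology of Ignat and Moser \cite{Ignat-Moser}.

\begin{definition}
An \emph{$\R^2$-valued $1$-current} is a distribution $T$ on $\R^2$ with values
in $\R^{2 \times 2}$. Its \emph{boundary} is given by $\partial T(\xi) = T(D\xi)$
for $\xi \in C_0^\infty(\R^2; \R^2)$. The set $\ncrt$ consists of the currents
that are finite measures and satisfy
\[
\partial T(\xi) = \xi_1(a^+) - \xi_1(a^-) \quad \text{for all such $\xi$}.
\]
\end{definition}

For instance, if $\sigma$ is the restriction of the Hausdorff measure $\Ha^1$ to
the segment $[a^-, a^+]$, then
$T^0 = (\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}) \sigma$ belongs to
$\ncrt$. For $y \in \R^2$ and a matrix $N = (n_{jk})$ with Frobenius norm $|N|$,
let
\[
F^*(y, N) = \begin{cases}
\frac{1}{4} W(y) \max\{|N|^2 - 2\det N, (n_{12} - n_{21})^2\}
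& \text{if $\tr N = 0$}, \\
\infty & \text{otherwise}.
\end{cases}
\]
If $T = \vec{T} \|T\|$ is the polar decomposition of $T \in \ncrt$, then its
\emph{$F$-mass} is
\[
\M_F(T) = \int_{\R^2} \sqrt{F^*(y, \vec{T}(y))} \, d\|T\|(y).
\]

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Ignat and Moser {\cite[Theorem 3]{Ignat-Moser}}] \label{thm:IM}
Under the above assumptions,
\[
\mathcal{E}(a^-, a^+) \ge 2\inf_{T \in \ncrt} \M_F(T).
\]
\end{theorem}

When $W(a^\pm) = 0$, the number $2\M_F(T^0) = \int \sqrt{W} \, d\sigma$ is the
cost of the best one-dimensional transition. So the theorem shows that such
transitions are asymptotically optimal whenever $T^0$ minimises $\M_F$
\cite[Corollary 4]{Ignat-Moser}.

We prove a somewhat stronger statement. It contains Theorem \ref{thm:IM},
because \eqref{eq:rate} implies that $\div u_\epsilon \to 0$ in $L^2(B_1)$.

\begin{theorem} \label{thm:main}
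Let $u_\epsilon \in W^{1, 2}(B_1; \R^2)$ for $\epsilon > 0$. If
$u_\epsilon \to u_0$ in $L^1(B_1; \R^2)$ and $\div u_\epsilon \to 0$ in
$L^2(B_1)$ as $\epsilon \searrow 0$, then
\[
\frac{1}{2} \liminf_{\epsilon \searrow 0} E_\epsilon(u_\epsilon)
\ge 2\inf_{T \in \ncrt} \M_F(T).
\]
\end{theorem}

\subsection{Background}

For $W(y) = (1 - |y|^2)^2$ and $\div u = 0$, the energy $E_\epsilon$ is that of
Aviles and Giga \cite{Aviles-Giga}, and the cost of a transition was found by Jin
and Kohn \cite{Jin-Kohn}. Their method, known as the method of calibrations or
entropies, has become the usual source of lower bounds for such problems
\cite{DKMO, Ignat-Merlet, Ignat-Monteil}.

The proof in \cite[Sections 2--4]{Ignat-Moser}, which is the only earlier proof
of Theorem \ref{thm:IM} that we know, belongs to this tradition. It characterises
calibrations by a differential inequality and seeks the best one through a
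variational problem in $L^\infty$. The current arises as a dual object, by
$L^p$-approximation and convergence of measure-function pairs. (This technique
comes from Katzourakis and Moser \cite{Katzourakis-Moser} and has since been
developed further by Moser \cite{Moser}.) Two more limits remove the
degeneracies of the integrand. Finally, the resulting calibration is made usable
with the help of Korn's inequality in $L^p$ and Schauder estimates.

The present proof has none of these steps and uses no result from
\cite{Ignat-Moser}. Apart from calculus, it needs only the fundamental solution
of the Laplace equation and the Poincar\'e inequality on an annulus.

Several of its ideas are borrowed, however. The use of Young's inequality is that
of Modica and Mortola \cite{Modica-Mortola}. Improving it with the null
Lagrangian $\det Du$ is due to Jin and Kohn \cite{Jin-Kohn}, and our treatment of
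this term is a counterpart of the $u$-dependent multiples of $\det Du$ in
\cite[Section 2.1]{Ignat-Moser}. Smoothing in the codomain, on a scale given by a
power of $\epsilon$, also appears in \cite[Section 4.4]{Ignat-Moser}. Lastly,
multiplication by a rotation through a right angle turns trace free matrices into
symmetric ones, and it turns the minimisation of $\M_F$ into a weighted version
of Michell's truss problem (see Bouchitt\'e, Gangbo, and Seppecher \cite{BGS}).
We take from that subject the classical device of an Airy stress function, as
used, e.g., by Olbermann \cite{Olbermann}.

\subsection{Strategy for the proof and organisation of the paper}

We first describe the idea informally. Given $u = u_\epsilon$ and a cut-off
function $\eta$ with $\int \eta(0, t) \, dt = 1$, let $S$ be the image of the
matrix-valued measure $\eta (Du)^\transpose \, dx$ under the map $u$. Then
\[
\partial S(\xi) = \int_{B_1} \eta \div (\xi(u)) \, dx
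= -\int_{B_1} \nabla \eta \cdot \xi(u) \, dx \approx \xi_1(a^+) - \xi_1(a^-),
\]
and $\tr S$ is small because $\div u$ is small. This is essentially the current
that we want. But its boundary and its trace are only approximately right, while
Theorem \ref{thm:main} requires both exactly.

In Section \ref{sct:stress}, we observe that both constraints hold automatically
for currents obtained from a scalar stress function $\psi$. Such currents can
also be cut off, so it is enough to estimate their mass in a fixed disc. In
Section \ref{sct:construction}, we choose $\psi$ as a logarithmic potential, in
such a way that its current has the same antisymmetric part as a mollification of
$S$. One integration by parts shows that the symmetric parts then agree as well,
up to two explicit error terms. In Section \ref{sct:lower-bound}, we compare the
mass with the energy.

\subsection{Notation}

Points of the domain are called $x$, and points of the codomain are called $y$ or
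$z$. We identify $\R^2$ with $\C$ and write $D_\pm = \partial_1 \pm i\partial_2$,
so that $D_+ D_- = \Delta$. Moreover,
$\curl u = \partial_1 u_2 - \partial_2 u_1$. The value of a constant $C$ may
change from line to line.

\section{Representing currents through stress functions} \label{sct:stress}

A trace free matrix $N \in \R^{2 \times 2}$ is determined by the two numbers
\[
\lambda(N) = n_{12} - n_{21} \in \R \quad \text{and} \quad
\mu(N) = n_{12} + n_{21} + 2i n_{11} \in \C.
\]
They satisfy $\lambda(N)^2 = |N|^2 + 2\det N$ and $|\mu(N)|^2 = |N|^2 - 2\det N$.
Hence the norm
\[
|N|_* = \max\{|\lambda(N)|, |\mu(N)|\}
\]
has the properties $|N| \le |N|_* \le \sqrt{2} |N|$ and
$2\sqrt{F^*(y, N)} = \sqrt{W(y)} \, |N|_*$.

For a real-valued function $\psi \in L_\loc^1(\R^2)$, consider the current
\[
H\psi = \begin{pmatrix}
-\partial_1 \partial_2 \psi & \partial_1^2 \psi \\
-\partial_2^2 \psi & \partial_1 \partial_2 \psi
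\end{pmatrix}.
\]
Its trace vanishes, and so does its boundary, as both rows are divergence free.
Therefore,
\[
N_\psi = T^0 + H\psi
\]
is trace free and has the same boundary as $T^0$. In the sense of distributions,
\begin{equation} \label{eq:components}
\lambda(N_\psi) = \sigma + \Delta \psi \quad \text{and} \quad
\mu(N_\psi) = \sigma + D_-^2 \psi.
\end{equation}
We call $\psi$ a \emph{stress function} if it is smooth away from $[a^-, a^+]$
and $N_\psi \in L_\loc^1(\R^2; \R^{2 \times 2})$. Nothing is assumed about its
behaviour at infinity.

\begin{lemma} \label{lem:cut-off}
For any $\theta > 0$ there exists $R > 0$ such that every stress function $\psi$
satisfies
\[
2\inf_{T \in \ncrt} \M_F(T)
\le (1 + \theta) \int_{B_R} \sqrt{W} \, |N_\psi|_* \, dy.
\]
\end{lemma}

\begin{proof}
Let $A_r = B_{2r} \setminus \overline{B_r}$. In this proof, the constants are
independent of $r$ and $\psi$. By \eqref{eq:growth}, we can fix $r_0$ such that
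$[a^-, a^+] \subseteq B_{r_0}$ and
\begin{equation} \label{eq:doubling}
\sup_{A_r} W \le C \inf_{A_r} W \quad \text{for all $r \ge r_0$}.
\end{equation}

Let $r \ge r_0$. Subtract an affine function from $\psi$ to obtain a function
$\phi$ such that $\phi$ and $D\phi$ have mean value $0$ on $A_r$. Choose
$\chi \in C_0^\infty(B_{2r})$ with $\chi = 1$ in $B_r$ and
$|D^k \chi| \le Cr^{-k}$ for $k = 0, 1, 2$. Two applications of the Poincar\'e
inequality in $A_r$ give
\begin{equation} \label{eq:Poincare}
\int_{A_r} |D^2(\chi \phi)| \, dy
\le C\int_{A_r} \left(|D^2 \phi| + \frac{|D\phi|}{r} + \frac{|\phi|}{r^2}\right) dy
\le C\int_{A_r} |D^2 \psi| \, dy.
\end{equation}
The current $N_{\chi \phi}$ equals $N_\psi$ in $B_r$, is smooth away from
$[a^-, a^+]$, and is supported in $B_{2r}$. Thus it is an integrable function and
belongs to $\ncrt$. In $A_r$, we have $|N_{\chi \phi}| = |D^2(\chi \phi)|$ and
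$|N_\psi| = |D^2 \psi|$. So \eqref{eq:doubling} and \eqref{eq:Poincare} imply
that
\[
2\inf_{T \in \ncrt} \M_F(T) \le 2\M_F(N_{\chi \phi})
\le \int_{B_r} \sqrt{W} \, |N_\psi|_* \, dy
+ C \int_{A_r} \sqrt{W} \, |N_\psi|_* \, dy.
\]
Now take an integer $n \ge C/\theta$ and average this inequality over
$r = r_0, 2r_0, \dotsc, 2^{n - 1} r_0$. As the annuli are disjoint, the claim
follows with $R = 2^n r_0$.
\end{proof}

\section{The stress function of a vector field} \label{sct:construction}

For $\delta \ge 0$, let
\[
G_\delta(y) = \frac{1}{4\pi} \log(|y|^2 + \delta^2), \qquad
K_\delta(y) = D_- G_\delta(y) = \frac{\bar{y}}{2\pi(|y|^2 + \delta^2)}.
\]
Then $G_0$ is the fundamental solution of the Laplace equation. For $\delta > 0$,
we also need
\[
\rho_\delta(y) = D_+ K_\delta(y) = \frac{\delta^2}{\pi(|y|^2 + \delta^2)^2},
\qquad
L_\delta(y) = D_- K_\delta(y) = \frac{-\bar{y}^2}{\pi(|y|^2 + \delta^2)^2}.
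\]
Note that $\rho_\delta = \Delta G_\delta$ is positive and has integral $1$.

Throughout this section, we fix $\delta > 0$, a vector field
$u \in W^{1, 2}(B_1; \R^2)$, and a function $\eta \in C_0^\infty(B_1)$ with
\begin{equation} \label{eq:eta}
\eta \ge 0 \quad \text{and} \quad \int_{-1}^1 \eta(0, t) \, dt = 1.
\end{equation}
If $k$ is one of the above kernels and $g$ is a function on $B_1$, we write
\[
k[g](y) = \int_{B_1} k(y - u(x)) g(x) \, dx.
\]
We split the derivative of $u = u_1 + iu_2$ into the parts
$p = D_- u = \div u + i\curl u$ and $q = D_- \bar{u}$, for which
\begin{equation} \label{eq:p-q}
|p|^2 = |Du|^2 + 2\det Du \quad \text{and} \quad |q|^2 = |Du|^2 - 2\det Du.
\end{equation}

\begin{proposition} \label{prp:psi}
The formula
\begin{equation} \label{eq:psi}
\psi = G_\delta[\eta \curl u] - G_0 * \sigma
\end{equation}
defines a stress function. It satisfies
\[
\lambda(N_\psi) = \imag \rho_\delta[\eta p] \quad \text{and} \quad
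i\mu(N_\psi) = -\rho_\delta[\eta q] - L_\delta[\eta \div u] + e,
\]
where
\[
e(y) = 2\int_{B_1} \bigl(K_\delta(y - u) - K_0(y - u_0)\bigr) D_- \eta \, dx.
\]
\end{proposition}

\begin{proof}
The first term in \eqref{eq:psi} is well-defined and smooth, because $u$ and
$\curl u$ are in $L^2$ and all derivatives of $G_\delta$ of positive order are
bounded. The second term is locally integrable, and it is harmonic away from
$[a^-, a^+]$. Since $\Delta(G_0 * \sigma) = \sigma$, the formula for
$\lambda(N_\psi)$ follows from \eqref{eq:components}.

Next, we have $D_-^2 = \Delta - 2i \partial_2 D_-$, and $\partial_2 \sigma$ is
the Dirac mass at $a^-$ minus the Dirac mass at $a^+$. Hence
\[
D_-^2(G_0 * \sigma) = \sigma - 2i\bigl(K_0(y - a^-) - K_0(y - a^+)\bigr).
\]
By \eqref{eq:eta}, the integral of $D_- \eta$ over $\{x_1 < 0\}$ is $1$, and its
integral over $\{x_1 > 0\}$ is $-1$. So \eqref{eq:components} gives
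\begin{equation} \label{eq:mu}
i\mu(N_\psi) = L_\delta[i\eta \curl u] - 2\int_{B_1} K_0(y - u_0) D_- \eta \, dx.
\end{equation}
Thus $\lambda(N_\psi)$ and $\mu(N_\psi)$ are locally integrable, and $\psi$ is a
stress function.

For fixed $y$, the chain rule in the variable $x$ reads
\[
-2D_-\bigl(K_\delta(y - u)\bigr) = L_\delta(y - u) \, p + \rho_\delta(y - u) \, q.
\]
Multiplying by $\eta$ and integrating by parts, we obtain
\[
2K_\delta[D_- \eta]
= L_\delta[\eta \div u] + L_\delta[i\eta \curl u] + \rho_\delta[\eta q].
\]
It remains to substitute this into \eqref{eq:mu}.
\end{proof}

The determinants in \eqref{eq:p-q} will be controlled by another integration by
parts.

\begin{lemma} \label{lem:Jacobian}
For every $y \in \R^2$,
\[
\bigl|\rho_\delta[\eta \det Du](y)\bigr|
\le \int_{B_1} |K_\delta(y - u)| \, |Du| \, |\nabla \eta| \, dx.
\]
\end{lemma}

\begin{proof}
If $u$ is smooth, then the cofactor matrix $\cof Du$ has divergence free rows,
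and therefore
\[
\div\bigl((\cof Du)^\transpose (\nabla G_\delta)(y - u)\bigr)
= -\rho_\delta(y - u) \det Du.
\]
It follows that
\[
\rho_\delta[\eta \det Du](y)
= \int_{B_1} (\nabla G_\delta)(y - u) \cdot (\cof Du) \nabla \eta \, dx.
\]
As $\rho_\delta$ and $\nabla G_\delta$ are bounded and continuous, this identity
extends to $u \in W^{1, 2}(B_1; \R^2)$ by approximation. Finally,
$|\nabla G_\delta| = |K_\delta|$ and $|\cof Du| = |Du|$.
\end{proof}

\section{How the stress function gives a lower bound} \label{sct:lower-bound}

\subsection{Estimates for the kernels}

\begin{lemma} \label{lem:kernels}
For any $R > 0$ there exist $\gamma \in (0, 1]$ and $C > 0$ such that for all
$z, a \in \R^2$ and all $\delta > 0$,
\begin{align}
\int_{B_R} W(y) \rho_\delta(y - z) \, dy
& \le W(z) + C\delta^\gamma, \label{eq:k1} \\
\int_{B_R} |K_\delta(y - z)| \, dy & \le R, \label{eq:k2} \\
\int_{B_R} \sqrt{W(y)} \, |L_\delta(y - z)| \, dy
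& \le \sqrt{W(z)} \log\left(1 + \frac{R^2}{\delta^2}\right) + C, \label{eq:k3} \\
\int_{B_R} |K_\delta(y - z) - K_0(y - a)| \, dy
& \le C\bigl(\delta + |z - a|^{1/2}\bigr). \label{eq:k4}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma \in (0, 1]$ be a H\"older exponent for $W$ in $B_{R + 1}$. Then
\begin{equation} \label{eq:Hoelder}
W(y) \le W(z) + C|y - z|^\gamma \quad \text{for all $y \in B_R$ and $z \in \R^2$}.
\end{equation}
(For $z \notin B_{R + 1}$, this holds because $|y - z| \ge 1$ and $W$ is bounded
in $B_R$.) Since $\int_{\R^2} |y|^\gamma \rho_\delta(y) \, dy = C\delta^\gamma$,
we obtain \eqref{eq:k1}.

For the other inequalities, we use the fact that the integral over $B_R$ of a
non-increasing function of $|y - z|$ is largest for $z = 0$. Thus \eqref{eq:k2}
follows from $|K_\delta(y)| \le 1/(2\pi|y|)$. Similarly, \eqref{eq:k3} follows
from
\[
\sqrt{W(y)} \, |L_\delta(y - z)|
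\le \frac{\sqrt{W(z)}}{\pi(|y - z|^2 + \delta^2)} + C|y - z|^{\gamma/2 - 2},
\]
which is a consequence of \eqref{eq:Hoelder}. Lastly, we compute
$\|K_\delta - K_0\|_{L^1(\R^2)} = \pi\delta/2$, and
$|z - a| \le 2\max\{|y - z|, |y - a|\}$ implies that
\[
|K_0(y - z) - K_0(y - a)| = \frac{|z - a|}{2\pi |y - z| |y - a|}
\le |z - a|^{1/2} \bigl(|y - z|^{-3/2} + |y - a|^{-3/2}\bigr).
\]
This gives \eqref{eq:k4}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the lower limit is finite, and we restrict $\epsilon$ to a
sequence along which it is attained. Writing $u = u_\epsilon$, we then have
\begin{equation} \label{eq:energy-bounds}
\|Du\|_{L^2(B_1)} \le \frac{C}{\sqrt{\epsilon}} \quad \text{and} \quad
\bigl\|\sqrt{W(u)}\bigr\|_{L^2(B_1)} \le C\sqrt{\epsilon}.
\end{equation}
Here and below, the constants are independent of $\epsilon$.

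Fix $\theta > 0$. Take $R$ from Lemma \ref{lem:cut-off} and then $\gamma$ from
Lemma \ref{lem:kernels}. Fix $\eta \in C_0^\infty(B_1)$ satisfying \eqref{eq:eta}
and $\eta \le (1 + \theta)/2$. Set $\delta = \epsilon^{2/\gamma}$, and let $\psi$
be the stress function \eqref{eq:psi}. By Proposition \ref{prp:psi},
\[
|N_\psi|_* \le \max\bigl\{|\rho_\delta[\eta p]|, |\rho_\delta[\eta q]|\bigr\}
+ |L_\delta[\eta \div u]| + |e|.
\]

For any $y \in \R^2$, Young's inequality and \eqref{eq:p-q} give
\begin{align*}
\sqrt{W(y)} \, |p|
& \le \frac{\epsilon}{2} |Du|^2 + \frac{W(y)}{2\epsilon} + \epsilon \det Du, \\
\sqrt{W(y)} \, |q|
& \le \frac{\epsilon}{2} |Du|^2 + \frac{W(y)}{2\epsilon} - \epsilon \det Du
\end{align*}
in $B_1$. We multiply both inequalities by $\eta(x) \rho_\delta(y - u(x))$ and
integrate in $x$. Only then do we take the maximum, so that the cancellations in
the determinant are retained:
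\[
\sqrt{W} \max\bigl\{|\rho_\delta[\eta p]|, |\rho_\delta[\eta q]|\bigr\}
\le \frac{\epsilon}{2} \rho_\delta[\eta |Du|^2]
+ \frac{W}{2\epsilon} \rho_\delta[\eta]
+ \epsilon \bigl|\rho_\delta[\eta \det Du]\bigr|.
\]

We now integrate over $y \in B_R$, using Fubini's theorem for each term. By
\eqref{eq:k1} and the choice of $\delta$, the main part satisfies
\[
\int_{B_R} \left(\frac{\epsilon}{2} \rho_\delta[\eta |Du|^2]
+ \frac{W}{2\epsilon} \rho_\delta[\eta]\right) dy
\le \frac{1 + \theta}{2} E_\epsilon(u) + C\epsilon.
\]
Three terms remain. By Lemma \ref{lem:Jacobian}, \eqref{eq:k2}, and
\eqref{eq:energy-bounds},
\[
\epsilon \int_{B_R} \bigl|\rho_\delta[\eta \det Du]\bigr| \, dy
\le \epsilon R \int_{B_1} |Du| \, |\nabla \eta| \, dx \le C\sqrt{\epsilon}.
\]
By \eqref{eq:k3}, the Cauchy-Schwarz inequality, and \eqref{eq:energy-bounds},
\[
\int_{B_R} \sqrt{W} \, \bigl|L_\delta[\eta \div u]\bigr| \, dy
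\le C\left(\sqrt{\epsilon} \log\bigl(1 + R^2 \epsilon^{-4/\gamma}\bigr) + 1\right)
\|\div u\|_{L^2(B_1)}.
\]
By \eqref{eq:k4} and the boundedness of $W$ in $B_R$,
\[
\int_{B_R} \sqrt{W} \, |e| \, dy
\le C\int_{B_1} \bigl(\delta + |u - u_0|^{1/2}\bigr) \, dx
\le C\left(\delta + \|u - u_0\|_{L^1(B_1)}^{1/2}\right).
\]
These three bounds tend to $0$ with $\epsilon$. Hence Lemma \ref{lem:cut-off}
yields
\[
2\inf_{T \in \ncrt} \M_F(T)
\le (1 + \theta) \int_{B_R} \sqrt{W} \, |N_\psi|_* \, dy
\le \frac{(1 + \theta)^2}{2} E_\epsilon(u_\epsilon) + o(1).
\]
Letting $\epsilon \searrow 0$ and then $\theta \searrow 0$, we obtain
Theorem \ref{thm:main}, and with it Theorem \ref{thm:IM}.
\end{proof}

\end{document}
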